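\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbb A}
\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\bA}{\overline{\mathcal A}}
\newcommand{\bU}{\overline{\mathcal U}}
\newcommand{\cD}{\mathcal D}
\newcommand{\sd}{\mathbf s}
\newcommand{\BZ}{\mathrm{BZ}}
\newcommand{\BFZ}{\mathrm{BFZ}}
\newcommand{\vpi}{\varpi}
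\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}

\title[Integral cluster structures in all types]{Integral quantum cluster structures on simple algebraic groups of all types and generation by generalized minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Qin and Yakimov showed that the quantized coordinate ring of a connected, simply connected complex simple algebraic group $G$ is a partially compactified upper quantum cluster algebra. We prove, for every $G$, that Lusztig's integral form of this ring over $\Z[q^{\pm1/2}]$ is generated by generalized quantum minors. It therefore equals the partially compactified quantum cluster algebra itself, with no frozen variable and no scalar inverted. This was open in types $G_2$, $F_4$ and $E_8$, and its specialization to $\Z$ was open in types $G_2$ and $F_4$. The proof rests on a general criterion that reduces the generation of the integral form to a first order condition at the torus fixed points of the flag variety.
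\end{abstract}

\maketitle

\section{Introduction}

\subsection{Integral cluster structures on quantized coordinate rings}
The cluster algebras of Fomin and Zelevinsky \cite{FZ02} and their quantizations by Berenstein and Zelevinsky \cite{BZ} were designed for the study of canonical bases of coordinate rings. Canonical bases live in integral forms, so the natural ground ring is
\[
\A:=\Z[q^{\pm1/2}],
\]
rather than its field of fractions $\K:=\Q(q^{1/2})$. A quantum seed $\sd$ gives two $\A$-algebras $\bA(\sd)\subset\bU(\sd)$ in which the frozen variables are not inverted. The \emph{partially compactified quantum cluster algebra} $\bA(\sd)$ is generated by the cluster variables. Its \emph{upper} version $\bU(\sd)$ is an intersection of rings of Laurent polynomials.

Let $G$ be a connected, simply connected complex simple algebraic group. Let $R=R_q[G]_\A$ be Lusztig's integral form of its quantized coordinate ring, and let $\sd^\BZ$ be a Berenstein--Zelevinsky seed for the open double Bruhat cell. Building on \cite{GY}, Qin and Yakimov \cite[Theorem B]{QY} proved that $R$ and $\bU(\sd^\BZ)$ agree over $\C(q^{1/2})$. Oya, Qin and Yakimov \cite{OQY} then proved that $R=\bU(\sd^\BZ)$ over $\A$. The strongest form of the statement remained open.

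\begin{problem}
Is $R=\bA(\sd^\BZ)$ over $\A$ for every $G$?
\end{problem}

The equality was known over the following rings, in the quantum case and at $q=1$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
type of $G$ & quantum & classical\\ \hline
$A_r,B_r,C_r,D_r,E_6,E_7$ & $\A$ \cite{OQY} & $\Z$ \cite{OQY}\\
$G_2$ & $\A[(q^2+1)^{-1}]$ \cite{OQY} & $\Z[1/2]$ \cite{OQY}\\
$E_8$ & $\K$ \cite{OQY} & $\Z$ \cite{OQY}\\
$F_4$ & $\K$ \cite{Dey} & $\C$ \cite{DD}
\end{tabular}
\end{center}
Over $\C$, type $A$ goes back to \cite{FWZ} and all types other than $F_4$ to Oya \cite{Oya}. The last three rows are the types with no minuscule representation. The proofs there use equivariant maps defined on the tensor square of the quasi-minuscule representation, and they have to eliminate the contribution of its zero weight space. In a complementary direction, Fei and Liu \cite{FL} recently identified the common triangular basis of $\bU(\sd^\BZ)$ with Kashiwara's upper global basis, up to a rescaling.

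We solve the Problem in all types by a different method.

\subsection{Statements of main results}
We write $W$, $\Phi$, $P^+$, $\vpi_1,\dots,\vpi_r$ and $\rho$ for the Weyl group, the root system, the dominant weights, the fundamental weights and their sum. The generalized quantum minors are denoted by $\Delta_{\gamma,\delta}$; see Section \ref{sec:functions}.

\begin{thmA}
For every connected, simply connected complex simple algebraic group $G$ and every Berenstein--Zelevinsky seed $\sd^\BZ$ associated to a signed word for $(w_0,w_0)$,
\[
R_q[G]_\A=\bA(\sd^\BZ)=\bU(\sd^\BZ)\qquad\text{over }\A=\Z[q^{\pm1/2}].
\]
\end{thmA}

The theorem is proved in Section \ref{sec:cluster}, together with its classical version over $\Z$. As in \cite{Oya,OQY}, it is deduced from a statement about generators. We call
\[
\Delta_{w\vpi_i,\vpi_i}\quad\text{and}\quad\Delta_{-w\vpi_i,-\vpi_i},\qquad w\in W,\ i\in[1,r],
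\]
the \emph{flag minors}. In types $G_2$, $F_4$ and $E_8$ the dominant short root $\theta$ is a fundamental weight, and we define $j$ by $\theta=\vpi_j$.

\begin{thmB}
The $\A$-algebra $R_q[G]_\A$ is generated by generalized quantum minors for every $G$. More precisely:
\begin{enumerate}
\item If $G$ is not of type $G_2$, $F_4$ or $E_8$, it is generated by the flag minors.
\item If $G$ is of type $G_2$, $F_4$ or $E_8$, it is generated by the flag minors together with the minors $\Delta_{\gamma,\pm s_j\vpi_j}$, $\gamma\in W\vpi_j$. The flag minors alone do not generate it.
\end{enumerate}
\end{thmB}

Theorem B is proved in Section \ref{sec:minors} by means of the following criterion. Let $R^+=\bigoplus_{\lambda\in P^+}R^+_\lambda\subset R$ be the integral quantized coordinate ring of the base affine space. The piece $R^+_\lambda$ consists of the matrix coefficients $c(\xi,v_\lambda)$ of the highest weight vector $v_\lambda$. Let $\omega^*$ be the anti-automorphism of $R$ dual to the Chevalley involution. For each $w\in W$ we fix in Section \ref{sec:roots} a family of Lusztig root vectors $X_\beta$, $\beta\in\Phi$, adapted to $w$.

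\begin{thmC}
Let $S$ be an $\A$-subalgebra of $R^+$ such that, for every $w\in W$,
\begin{enumerate}
\item $\Delta_{w\vpi_i,\vpi_i}\in S$ for all $i\in[1,r]$, and
\item for every $\beta\in-w\Phi^+$, $S$ contains a homogeneous element $c(\xi,v_\lambda)$ for which $\xi(X_\beta v_{w\lambda})$ is a unit of $\A$.
\end{enumerate}
Then for each $\mu\in P^+$ we have $R^+_{n\rho}R^+_\mu\subset S$ for all sufficiently large $n$. Moreover, $S$ and $\omega^*(S)$ generate $R$.
\end{thmC}

The proof, in Section \ref{sec:criterion}, combines
\begin{enumerate}
\item a local statement at each $w\in W$, obtained from the dual PBW bases of two quantum Schubert cells,
\item a basis of standard monomials of $R^+_{n\rho}$, obtained from Lusztig's canonical bases of tensor products \cite{Lu93},
\item a pigeonhole argument that cuts each standard monomial of large degree into factors covered by the local statement, and
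\item the antipode identity, which recovers the elements of small degree.
\end{enumerate}

\begin{remark}
(1) At $q=1$, the second hypothesis of Theorem C says that $S$ detects every tangent direction at every torus fixed point of the flag variety. The local statement is modelled on the Kazhdan--Lusztig product decomposition of a translated big cell \cite{KL}. Quantum analogs of the cover by these cells were studied through Ore localization in \cite{Jo,LR}; our argument uses no localization. The shape of the standard monomials is suggested by Lakshmibai--Seshadri paths, as in Littelmann's standard monomial theory \cite{Li}.

(2) Theorem A would also follow from the primeness of the frozen variables in $\bA(\sd^\BZ)$, by \cite[Proposition 5.8]{QY}. Qin and Yakimov expected this primeness for all cluster algebras whose frozen vertices can be optimized \cite[Conjecture 5.7 and the preceding paragraph]{QY}. Appendix \ref{app} shows that it fails in that generality.
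\end{remark}

\subsection*{Conventions}
We put $[m,n]=\{m,\dots,n\}$, and the symbol $\subset$ includes equality. Subalgebras are unital. We write $a\doteq b$ if $a$ is a power of $q$ times $b$.

\section{Quantum cluster algebras}\label{sec:background}

Only a few facts from cluster theory are needed; see \cite{BZ} and \cite[Section 2]{QY} for the definitions.

\subsection{Partially compactified cluster algebras}
For a quantum seed $\sd$, let $\overline{\mathcal{LP}}(\sd)$ be the $\A$-algebra generated by its cluster variables and the inverses of the unfrozen ones. The algebra $\bA(\sd)$ is generated over $\A$ by the cluster variables, frozen ones included, of all seeds $\sd'$ obtained from $\sd$ by mutations. The algebra $\bU(\sd)$ is the intersection of all $\overline{\mathcal{LP}}(\sd')$. The Laurent phenomenon gives $\bA(\sd)\subset\bU(\sd)$. Inverting the frozen variables produces the algebras $\cA(\sd)\subset\cU(\sd)$.

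\subsection{Seeds associated with signed words}
Let $w_0\in W$ be the longest element and $N$ its length. A \emph{signed word} for $(w_0,w_0)$ is a shuffle $(i_1,\dots,i_{2N})$ of a reduced word of $w_0$ in the letters $[-r,-1]$ with one in the letters $[1,r]$. Let $u_{\le k}$ and $w_{\le k}$ be the Weyl group elements spelled by the negative and the positive letters among $i_1,\dots,i_k$. The cluster of the corresponding seed $\sd^\BZ$ consists of
\begin{equation}\label{eq:BZ}
\Delta_{\vpi_i,w_0\vpi_i}\quad(i\in[1,r])\qquad\text{and}\qquad
\Delta_{u_{\le k}\vpi_{|i_k|},\,w_0w_{\le k}\vpi_{|i_k|}}\quad(k\in[1,2N]).
\end{equation}

\begin{theorem}\label{thm:known}
\begin{enumerate}
\item {\rm\cite[Theorem A]{QY}} The seeds attached to any two signed words for $(w_0,w_0)$ are related by mutations and a permutation of the vertices.
\item {\rm\cite[Theorem A]{OQY}} For every $G$ we have $R_q[G]_\A=\bU(\sd^\BZ)$.
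\end{enumerate}
\end{theorem}

\section{Quantum groups}\label{sec:qgroups}

This section fixes notation and collects the properties of integral forms that enter the proofs.

\subsection{Quantized enveloping algebras and their modules}
Let $\alpha_i$, $P$ and $Q^+$ be the simple roots, the weight lattice and the monoid generated by the simple roots. The height of $\mu\in Q^+$ is $\hgt\mu$. The invariant form is normalized so that short roots have square length $2$. We put $q_\beta=q^{(\beta,\beta)/2}$ and $q_i=q_{\alpha_i}$.

Let $U$ be the quantized enveloping algebra over $\K$, with generators $E_i,F_i,K_i^{\pm1}$ and coproduct
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad
\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad \Delta(K_i)=K_i\otimes K_i.
\]
We write $U^\pm$ and $U^0$ for the usual subalgebras, and $U_\A$ and $U_\A^\pm$ for the divided power integral forms. The involution $\omega$ given by $E_i\leftrightarrow F_i$, $K_i\mapsto K_i^{-1}$ is an algebra automorphism. It preserves $U_\A$ and reverses the coproduct.

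For $\lambda\in P^+$, let $V(\lambda)=U_\A v_\lambda$ be the \emph{integral form} of the simple module of highest weight $\lambda$. Let $V(\lambda)^*$ be its $\A$-dual, $B(\lambda)$ its canonical basis, and $\{b^*\}$ the dual basis. For $\gamma\in W\lambda$, the weight space $V(\lambda)_\gamma$ is spanned by a single element $v_\gamma\in B(\lambda)$, and we put $\xi_\gamma=v_\gamma^*$. Since $\gamma$ determines $\lambda$, this defines $v_\gamma$ and $\xi_\gamma$ for all $\gamma\in P$.

If $m=\langle\gamma,\alpha_i^\vee\rangle\ge0$, then $E_iv_\gamma=0$ and $F_i^{(m)}v_\gamma=v_{s_i\gamma}$. If also $m'=\langle\gamma',\alpha_i^\vee\rangle\ge0$, the coproduct formula for divided powers gives
\begin{equation}\label{eq:extremal}
F_i^{(m+m')}(v_\gamma\otimes v_{\gamma'})=v_{s_i\gamma}\otimes v_{s_i\gamma'}.
\end{equation}
In particular, the embedding $V(\lambda+\mu)\to V(\lambda)\otimes V(\mu)$ with $v_{\lambda+\mu}\mapsto v_\lambda\otimes v_\mu$ sends $v_{w(\lambda+\mu)}$ to $v_{w\lambda}\otimes v_{w\mu}$ for all $w\in W$.

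\subsection{Quantum function algebras}\label{sec:functions}
The algebra $R_q[G]\subset U^*$ is spanned by the matrix coefficients $c(\xi,v)\colon x\mapsto\xi(xv)$ of finite dimensional type one modules. They multiply by the rule
\[
c(\xi,v)\,c(\xi',v')=c(\xi\otimes\xi',v\otimes v'),\qquad\text{where }(\xi\otimes\xi')(v\otimes v')=\xi(v)\xi'(v').
\]
The integral form $R=R_q[G]_\A$ consists of the $f\in R_q[G]$ with $f(U_\A)\subset\A$. The \emph{generalized quantum minors} are $\Delta_{\gamma,\delta}=c(\xi_\gamma,v_\delta)$ for $\gamma\in W\delta$. Put
\[
R^+_\lambda=\{c(\xi,v_\lambda)\mid\xi\in V(\lambda)^*\},\qquad
R^-_\lambda=\{c(\xi,v_{-\lambda})\mid\xi\in V(-w_0\lambda)^*\},
\]
and $R^\pm=\bigoplus_{\lambda\in P^+} R^\pm_\lambda$. These are $P^+$-graded subalgebras of $R$, and $\Delta_{w\lambda,\lambda}\Delta_{w\mu,\mu}=\Delta_{w(\lambda+\mu),\lambda+\mu}$. We call $c(\xi,v_\lambda)$ \emph{homogeneous} of degree $\lambda$ and weight $\gamma$ if $\xi$ vanishes on all weight spaces other than $V(\lambda)_\gamma$.

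\begin{lemma}\label{lem:R}
\begin{enumerate}
\item The $\A$-algebra $R$ is generated by $R^+$ and $R^-$.
\item The map $\omega^*\colon f\mapsto f\circ\omega$ is an involutive anti-automorphism of $R$ with $\omega^*(R^+_\lambda)=R^-_\lambda$ and $\omega^*(\Delta_{\gamma,\delta})=\Delta_{-\gamma,-\delta}$.
\item For every $\lambda\in P^+$ we have $1\in R^-_\lambda R^+_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is \cite[Proposition 3.3]{Lu09}. For (2), the twist of $V(\lambda)$ by $\omega$ is isomorphic to $V(-w_0\lambda)$ by a map sending each $v_\gamma$ to $v_{-\gamma}$.

For (3), let $\mathsf S$ be the antipode. The antipode axiom applied to $\Delta_{\lambda,\lambda}$ reads
\[
\sum_{b\in B(\lambda)}\mathsf S\big(c(\xi_\lambda,b)\big)\,c(b^*,v_\lambda)=1.
\]
The first factor is the function $x\mapsto(x\xi_\lambda)(b)$. Here $\xi_\lambda$ is a lowest weight vector of weight $-\lambda$ in the dual module. It generates over $U_\A$ a copy of $V(-w_0\lambda)$ inside $V(\lambda)^*$. So the first factor lies in $R^-_\lambda$.
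\end{proof}

\subsection{Root vectors adapted to a Weyl group element}\label{sec:roots}
Fix $w\in W$ and put
\[
\Phi_w=-w\Phi^+,\qquad C_w=-wQ^+.
\]
Choose a reduced word $(i_1,\dots,i_N)$ of $w_0$ whose first $\ell$ letters form a reduced word of $w$. With $T_i=T'_{i,-1}$ in the notation of \cite{Lu93}, define
\[
\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k},\qquad X_{\beta_k}=T_{i_1}\cdots T_{i_{k-1}}(E_{i_k}),\qquad
X^{(a)}=X_{\beta_1}^{(a_{\beta_1})}\cdots X_{\beta_N}^{(a_{\beta_N})}
\]
for $a\in\N^{\Phi^+}$. Then $\Phi_w\cap\Phi^+=\{\beta_1,\dots,\beta_\ell\}$.

For the negative roots, carry out the same construction with $ww_0$ in place of $w$ and apply $\omega$. This defines $X_\beta\in U^-_\beta$ for $\beta\in\Phi^-$ and $X^{(a)}$ for $a\in\N^{\Phi^-}$. Since $\Phi_{ww_0}=-\Phi_w$, the roots in $\Phi_w$ again come first in each monomial. For either sign, call $a$ \emph{admissible} if it is supported on $\Phi_w$.

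For $x\in U^+$ and $y\in U^-$ we can write, with homogeneous $x',x''\in U^+$ and $y',y''\in U^-$,
\begin{equation}\label{eq:cop}
\Delta(x)=\sum x'K_{\wt x''}\otimes x'',\qquad\Delta(y)=\sum y'\otimes y''K_{\wt y'}.
\end{equation}
Let $\cD^\pm$ be the graded $\A$-dual of $U^\pm_\A$. We grade it so that a form supported on $U^\pm_\mu$ has weight $\mu$. Dropping the factors $K$ in \eqref{eq:cop} and dualizing makes $\cD^\pm$ an associative algebra.

\begin{lemma}\label{lem:PBW}
For either sign the following hold.
\begin{enumerate}
\item The $X^{(a)}$ form an $\A$-basis of $U^\pm_\A$. Let $\phi^{(a)}$ be the dual basis of $\cD^\pm$, and let $\phi_\beta$ be the element dual to $X_\beta$. Then $\phi^{(a)}\doteq\prod_\beta\phi_\beta^{a_\beta}$, for a suitable order of the factors.
\item If $a$ is not admissible, then $X^{(a)}v_{w\lambda}=0$ for all $\lambda\in P^+$.
\item If $\gamma\in P$ and $\langle\gamma,\beta^\vee\rangle=-1$, then $X_\beta v_\gamma\in\A^\times v_{\gamma+\beta}$.
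\item Let $\beta\in\Phi_w$. In $\Delta(X_\beta)$, all second tensor factors have weights in $C_w$ if $\beta>0$, and all first tensor factors have weights in $C_w$ if $\beta<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying $\omega$ reduces everything to the sign $+$.

(1) The monomials form an $\A$-basis by \cite[41.1.4]{Lu93}. Lusztig's bilinear form identifies the algebras $U^+$ and $\K\otimes_\A\cD^+$. By \cite[38.2.3]{Lu93} the monomials are orthogonal, and
\[
(X^{(a)},X^{(a)})=\prod_\beta\prod_{s=1}^{a_\beta}(1-q_\beta^{-2s})^{-1}.
\]
Hence $\phi^{(a)}=X^{(a)}/(X^{(a)},X^{(a)})$ is, up to a power of $q$, the ordered product of the elements $((1-q_\beta^{-2})X_\beta)^{a_\beta}=\phi_\beta^{a_\beta}$.

(2) The rightmost root vector $X_\beta$ occurring in $X^{(a)}$ has $w^{-1}\beta>0$. So $w\lambda+\beta$ is not a weight of $V(\lambda)$.

(3) Write $X_\beta=T(E_i)$, where $T$ is a product of the symmetries $T_k$ lifting some $u\in W$ with $\beta=u\alpha_i$. The operator $T$ acts $\A$-linearly and bijectively on $V(\lambda)$, moves weights by $u$, and satisfies $T(xv)=T(x)T(v)$ \cite[Chapters 5, 37, 41]{Lu93}. It therefore permutes the extremal vectors up to units. Since $\langle u^{-1}\gamma,\alpha_i^\vee\rangle=-1$, we have $E_iv_{u^{-1}\gamma}=v_{u^{-1}\gamma+\alpha_i}$. Now apply $T$.

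(4) The monomials in $X_{\beta_{\ell+1}},\dots,X_{\beta_N}$ span a subalgebra, by the straightening law of \cite{LS}. Hence the non-admissible monomials span a left ideal $J$ of $U^+$. Its orthogonal $J^\perp$ is spanned by the admissible monomials. For $x\in J^\perp$, $z\in U^+$ and $z'\in J$ we have $\sum(x',z)(x'',z')=(x,zz')=0$. So the factors $x''$ can be chosen in $J^\perp$, whose weights lie in $C_w$.
\end{proof}

\section{A local-to-global approach to generation}\label{sec:criterion}

This section contains the proof of Theorem C. Throughout, $S\subset R^+$ is a subalgebra satisfying its two hypotheses. By the first one, $S$ contains $\Delta_{w\lambda,\lambda}$ for all $w\in W$ and $\lambda\in P^+$.

\subsection{Generation near a fixed point}
Fix $w\in W$. For $f=c(\xi,v_\lambda)\in R^+_\lambda$ and $x\in U$, put
\[
\langle f,x\rangle_w=\xi(xv_{w\lambda}).
\]
If $f$ is homogeneous of degree $\lambda$ and weight $\gamma$, we call $\gamma-w\lambda$ its \emph{$w$-offset}. Then $\langle f,x\rangle_w$ vanishes on homogeneous $x$ whose weight is not the offset. Offsets add under multiplication, and $\Delta_{w\lambda,\lambda}$ has offset $0$. Because $v_{w(\lambda+\mu)}\mapsto v_{w\lambda}\otimes v_{w\mu}$, we have in Sweedler's notation
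\begin{equation}\label{eq:mult}
\langle fg,x\rangle_w=\sum\langle f,x_{(1)}\rangle_w\,\langle g,x_{(2)}\rangle_w .
\end{equation}

Let $\phi^\pm_f\in\cD^\pm$ be the restriction of $\langle f,-\rangle_w$ to $U^\pm_\A$. By \eqref{eq:cop} and \eqref{eq:mult},
\begin{equation}\label{eq:phi}
\phi^\pm_{fg}\doteq\phi^\pm_f\phi^\pm_g\qquad\text{for homogeneous }f,g.
\end{equation}
Let $\cD^\pm_w\subset\cD^\pm$ be the span of the $\phi^{(a)}$ with $a$ admissible. Lemma \ref{lem:PBW}(2) gives $\phi_f^\pm\in\cD_w^\pm$.

\begin{lemma}\label{lem:lift}
Let $\phi\in\cD^\pm_w$ have weight $\mu$. There is $\lambda_1\in P^+$ with the following property. For every $\lambda\in\lambda_1+P^+$, some homogeneous $f\in S$ of degree $\lambda$ and offset $\mu$ satisfies $\phi^\pm_f=\phi$.
\end{lemma}

\begin{proof}
Say that $\phi$ is \emph{liftable} if such an $f$ exists in at least one degree $\lambda_1$. The element $\Delta_{w\lambda',\lambda'}\in S$ restricts to $1\in\cD^\pm$. So by \eqref{eq:phi}, a lift then exists in every degree $\lambda_1+\lambda'$. Consequently the liftable elements of a given weight form an $\A$-module. By \eqref{eq:phi} again, products of liftable elements are liftable.

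By Lemma \ref{lem:PBW}(1), it remains to lift $\phi_\beta$ for $\beta\in\Phi_w\cap\Phi^\pm$. We use induction on the height of $\pm\beta$. The second hypothesis of Theorem C provides a homogeneous $f\in S$ of offset $\beta$ with
\[
\phi^\pm_f=\kappa\,\phi_\beta+\sum_a\kappa_a\phi^{(a)},\qquad\kappa\in\A^\times,\ \kappa_a\in\A.
\]
The sum runs over admissible $a$ of weight $\beta$ with $\sum_{\beta'}a_{\beta'}\ge2$. Each such $\phi^{(a)}$ is, up to a power of $q$, a product of elements $\phi_{\beta'}$ with $\beta'\in\Phi_w\cap\Phi^\pm$ of smaller height. So it is liftable, and hence so is $\phi_\beta$.
\end{proof}

\begin{proposition}\label{prop:local}
For every $\nu$ in the root lattice there is $\lambda_0\in P^+$ such that $S$ contains all homogeneous elements of $R^+$ with $w$-offset $\nu$ and degree in $\lambda_0+P^+$.
\end{proposition}

\begin{proof}
The set
\[
\Xi=\{\mu\in Q^+\mid\mu\in C_w,\ \nu-\mu\in C_w\}
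\]
is finite, since $C_w$ is a free commutative monoid. The weight spaces of $\cD^\pm_w$ have finite rank. So we can choose one $\lambda_1$ for which Lemma \ref{lem:lift} holds on all the spaces $(\cD^+_w)_\mu$ and $(\cD^-_w)_{\nu-\mu}$ with $\mu\in\Xi$. Put $\lambda_0=2\lambda_1$ and fix $\lambda\in\lambda_0+P^+$.

Let $h\in R^+_\lambda$ have offset $\nu$. For $\mu\in Q^+$ consider the bilinear form
\[
h_\mu\colon U^-_\A\times(U^+_\A)_\mu\to\A,\qquad h_\mu(y,x)=\langle h,yx\rangle_w.
\]
It is supported on the $y$ of weight $\nu-\mu$. The simple module of highest weight $\lambda$ equals $U^-U^+v_{w\lambda}$, so the forms $h_\mu$ determine $h$. For $h\ne0$, let $d(h)$ be the least height of a $\mu$ with $h_\mu\neq0$.

\emph{Step 1. If $\hgt\mu=d(h)$, then $h_\mu\in(\cD^-_w)_{\nu-\mu}\otimes(\cD^+_w)_\mu$.}
If $x$ is a non-admissible monomial, then $xv_{w\lambda}=0$ and so $h_\mu(y,x)=0$. Suppose that $y$ is a non-admissible monomial. The commutation relations of $U$ give
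\[
xy-yx\in\sum_{\hgt\mu'<\hgt\mu}U^-U^+_{\mu'}U^0 .
\]
By the definition of $d(h)$, the form $\langle h,-\rangle_w$ vanishes on the right side. Thus $h_\mu(y,x)=\langle h,xy\rangle_w$, which is zero because $yv_{w\lambda}=0$. Expanding $h_\mu$ in the dual PBW bases proves the claim. In particular, $h_\mu\ne0$ forces $\mu\in\Xi$.

\emph{Step 2. Let $f$ and $g$ be homogeneous with offsets $\mu\in Q^+$ and $\nu-\mu$. Then $(fg)_{\mu'}=0$ unless $\mu'\in\mu+Q^+$, and $(fg)_\mu=\phi^-_g\otimes\phi^+_f$.}
Let $x$ have weight $\mu'$. By \eqref{eq:cop} and \eqref{eq:mult}, $\langle fg,yx\rangle_w$ is a sum of terms
\[
\langle f,y'x'K_{\wt x''}\rangle_w\,\langle g,y''K_{\wt y'}x''\rangle_w .
\]
A nonzero term has $\wt y'+\wt x'=\mu$, that is, $\mu'-\mu=\wt x''-\wt y'$. This lies in $Q^+$. It is zero only when $x''$ and $y'$ both have weight zero, and those terms contribute $\langle f,x\rangle_w\langle g,y\rangle_w$.

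\emph{Step 3.} Let $h\neq0$. For each $\mu$ of height $d(h)$ with $h_\mu\neq0$, use Step 1 to write $h_\mu$ as a sum of tensors $\phi'\otimes\phi$. Lift each $\phi$ to some $f\in S$ of degree $\lambda_1$, and each $\phi'$ to some $g\in S$ of degree $\lambda-\lambda_1$. Let $h'\in S$ be the sum of all the resulting products $fg$. It has degree $\lambda$ and offset $\nu$. By Step 2, either $h=h'$ or $d(h-h')>d(h)$. By Step 1, the function $d$ takes its values in the finite set $\hgt\Xi$. So this process stops after finitely many steps, and $h\in S$.
\end{proof}

\subsection{Standard monomials}
We identify $B(\rho)$ with its crystal. Let $\mathcal C_n\subset B(\rho)^{\otimes n}$ be the connected component of $v_\rho^{\otimes n}$. A \emph{standard monomial} of degree $n$ is a product
\[
c(b_1^*,v_\rho)\cdots c(b_n^*,v_\rho)\qquad\text{with }b_1\otimes\cdots\otimes b_n\in\mathcal C_n.
\]

\begin{lemma}\label{lem:standard}
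The standard monomials of degree $n$ form an $\A$-basis of $R^+_{n\rho}$.
\end{lemma}

\begin{proof}
By \cite[27.3]{Lu93}, the module $V(\rho)^{\otimes n}$ has a canonical basis $\{b_1\diamond\cdots\diamond b_n\}$. Its transition matrix to the basis $\{b_1\otimes\cdots\otimes b_n\}$ is unitriangular for a partial order, and has off-diagonal entries in $q^{-1}\Z[q^{-1}]$. By \cite[27.1.7]{Lu93}, the embedding $V(n\rho)\to V(\rho)^{\otimes n}$ maps $B(n\rho)$ onto a subset of this canonical basis. Reducing modulo $q^{-1}$ shows that the subset is indexed by $\mathcal C_n$.

The standard monomial attached to $b_1\otimes\cdots\otimes b_n$ is $c(\xi,v_{n\rho})$, where $\xi$ is the restriction of $b_1^*\otimes\cdots\otimes b_n^*$ to $V(n\rho)$. The values of these restrictions on $B(n\rho)$ form the $\mathcal C_n\times\mathcal C_n$ submatrix of the transition matrix. A principal submatrix of a unitriangular matrix is invertible over $\A$.
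\end{proof}

A \emph{block} is a word in the alphabet $B(\rho)$ that is either a single letter or a power $v_\gamma^{\otimes m}$ with $\gamma\in W\rho$. Put $L=3^N$.

\begin{lemma}\label{lem:blocks}
Every element of $\mathcal C_n$ is a concatenation of at most $L$ blocks.
\end{lemma}

\begin{proof}
Fix a reduced word $(i_1,\dots,i_N)$ of $w_0$. By \cite[Proposition 3.2.3]{Ka}, every element of $\mathcal C_n\cong B(n\rho)$ has the form $\tilde f_{i_1}^{a_1}\cdots\tilde f_{i_N}^{a_N}(v_\rho^{\otimes n})$. So it suffices to show that applying a power of $\tilde f_i$ at most triples the number of blocks.

By the tensor product rule, a power of $\tilde f_i$ acts on a concatenation by applying some power of $\tilde f_i$ to each block. A single letter remains a single letter. A block $v_\gamma^{\otimes m}$ with $\langle\gamma,\alpha_i^\vee\rangle\le0$ is killed by $\tilde f_i$, so it remains unchanged. If $\langle\gamma,\alpha_i^\vee\rangle>0$, then $\tilde e_iv_\gamma=0$. In that case $\tilde f_i$ acts on $v_\gamma^{\otimes m}$ starting from one end, and turns each letter into $v_{s_i\gamma}$ before passing to the next. The result consists of a power of $v_{s_i\gamma}$, at most one further letter, and a power of $v_\gamma$.
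\end{proof}

\subsection{Gluing}

\begin{proof}[Proof of Theorem C]
Fix $\mu\in P^+$. We first claim that for every $k\in\N$ there is an integer $m(k)$ such that
\begin{equation}\label{eq:sandwich}
R^+_{a\rho}\;\Delta_{w\rho,\rho}^{\,m}\;R^+_{a'\rho+\mu'}\subset S
\end{equation}
for all $w\in W$, $a,a'\in[0,k]$, $\mu'\in\{0,\mu\}$ and $m>m(k)$. Indeed, the left side is spanned by homogeneous elements with degree in $m\rho+P^+$. Their $w$-offsets lie in a finite set that does not depend on $m$. So Proposition \ref{prop:local} applies when $m$ is large.

Define integers $k_0<k_1<\dots<k_{L+1}$ by
\[
k_0=1,\qquad k_{t+1}=\max\{k_t+1,\ m(Lk_t)\}.
\]
Let $n>Lk_L$ and let $p$ be a standard monomial of degree $n$. Decompose the corresponding element of $\mathcal C_n$ into at most $L$ blocks. The $L+1$ intervals $(k_t,k_{t+1}]$ with $t\in[0,L]$ are disjoint, so one of them contains the length of no block. Fix such a $t$. Every block is then either \emph{short}, of length at most $k_t$, or \emph{long}, of length greater than $k_{t+1}$. At least one block is long, because $n>Lk_t$. A long block is a power of an extremal vector. Grouping consecutive short blocks, we obtain
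\[
p=p_0\,z_1\,p_1\cdots z_s\,p_s,\qquad s\ge1,
\]
where each $z_l$ is a power $\Delta_{w\rho,\rho}^{\,m}$ for some $w\in W$ and $m>m(Lk_t)$, and each $p_l$ lies in $R^+_{a\rho}$ for some $a\in[0,Lk_t]$.

Let $h\in R^+_\mu$ and absorb it into $p_s$. Then $ph$ is the product of $p_0z_1p_1$ and the elements $z_lp_l$ with $l\ge2$. Each of these factors belongs to $S$ by \eqref{eq:sandwich}. Lemma \ref{lem:standard} now gives $R^+_{n\rho}R^+_\mu\subset S$, which is the first assertion.

Let $M\subset R$ be the subalgebra generated by $S$ and $\omega^*(S)$. Taking $\mu=0$ above shows that $R^-_{n\rho}=\omega^*(R^+_{n\rho})\subset M$ for large $n$. For any $\mu\in P^+$ and large $n$, Lemma \ref{lem:R}(3) then yields
\[
R^+_\mu\subset R^-_{n\rho}\,\big(R^+_{n\rho}R^+_\mu\big)\subset M.
\]
Thus $R^+\subset M$. Since $M$ is stable under $\omega^*$, also $R^-\subset M$. By Lemma \ref{lem:R}(1), $M=R$.
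\end{proof}

\section{Generation by generalized quantum minors}\label{sec:minors}

We now verify the hypotheses of Theorem C for the minors and deduce Theorem B.

\subsection{A property of root systems}
In types $G_2$, $F_4$ and $E_8$, the coroot of the dominant short root $\theta=\vpi_j$ is the highest coroot, and the simple root $\alpha_j$ is short. From the tables of root systems,
\begin{equation}\label{eq:theta}
\langle\vpi_j,\theta^\vee\rangle=2,\qquad\langle\alpha_j,\theta^\vee\rangle=1,\qquad\langle\vpi_i,\theta^\vee\rangle\ge2\ \text{ for all }i.
\end{equation}
In every other type the highest coroot has a coefficient equal to $1$.

\begin{lemma}\label{lem:coroot}
Let $\sigma\in\Phi^+$. Either $\langle\vpi_i,\sigma^\vee\rangle=1$ for some $i$, or $G$ is of type $G_2$, $F_4$ or $E_8$ and $\sigma=\theta$.
\end{lemma}

\begin{proof}
The numbers $\langle\vpi_i,\sigma^\vee\rangle$ are the coefficients of $\sigma^\vee$ in the basis of simple coroots. Their support is a connected subdiagram, and they are bounded above by the coefficients of the highest coroot of that subdiagram. So one of them equals $1$ unless the subdiagram has type $G_2$, $F_4$ or $E_8$. In that case the subdiagram is the whole diagram, and $\langle\theta,\sigma^\vee\rangle=\langle\vpi_j,\sigma^\vee\rangle>0$. Since $\theta$ is short, this number equals $1$ unless $\sigma=\theta$.
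\end{proof}

\subsection{The exceptional direction}
The flag minors will detect every direction except the one given by $\theta$. That direction is detected by a $2\times2$ quantum determinant of minors. The expression is modelled on the determinantal identity of \cite{FZ99} and its quantum version in \cite{GLS}.

\begin{proposition}\label{prop:exceptional}
Let $G$ be of type $G_2$, $F_4$ or $E_8$. Let $w\in W$ and $\beta=-w\theta$. There are $\gamma_1,\gamma_2\in W\vpi_j$ such that
\begin{equation}\label{eq:det}
f=\Delta_{\gamma_1,\vpi_j}\Delta_{\gamma_2,s_j\vpi_j}-q_j\,\Delta_{\gamma_1,s_j\vpi_j}\Delta_{\gamma_2,\vpi_j}
\end{equation}
is a homogeneous element of $R^+$ with $\langle f,X_\beta\rangle_w\in\A^\times$.
\end{proposition}

\begin{proof}
Put $\delta=\vpi_j$ and $\delta'=s_j\vpi_j$. The weight $\eta=\delta+\delta'=2\vpi_j-\alpha_j$ is dominant and fixed by $s_j$. The vector
\[
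z=v_\delta\otimes v_{\delta'}-q_j\,v_{\delta'}\otimes v_\delta\in V(\vpi_j)\otimes V(\vpi_j)
\]
is killed by all $E_i$. So there is a map of $U_\A$-modules $\iota\colon V(\eta)\to V(\vpi_j)\otimes V(\vpi_j)$ with $\iota(v_\eta)=z$. For any $\gamma_1,\gamma_2\in W\vpi_j$, the element \eqref{eq:det} equals $c(\xi_{\gamma_1}\otimes\xi_{\gamma_2},z)$. It is therefore a homogeneous element of $R^+_\eta$, and
\[
\langle f,X_\beta\rangle_w=(\xi_{\gamma_1}\otimes\xi_{\gamma_2})\big(\Delta(X_\beta)\,\iota(v_{w\eta})\big).
\]

We compute $\iota(v_{w\eta})$. Let $u$ be the shorter of $w$ and $ws_j$, so that $u\eta=w\eta$. A reduced word of $u$ stays reduced when $j$ is appended on the right. So if we apply its letters from right to left to $\delta$ and to $\delta'$, both weights pair nonnegatively with the relevant simple coroot at every step. Hence \eqref{eq:extremal} applies at every step, and
\[
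\iota(v_{w\eta})=v_{u\delta}\otimes v_{u\delta'}-q_j\,v_{u\delta'}\otimes v_{u\delta}
=\kappa\,v_\gamma\otimes v_{\gamma'}+\kappa'\,v_{\gamma'}\otimes v_\gamma .
\]
Here $\gamma=w\delta$, $\gamma'=w\delta'$ and $\{\kappa,\kappa'\}=\{1,-q_j\}\subset\A^\times$.

By \eqref{eq:theta}, $\langle\gamma',\beta^\vee\rangle=-\langle\vpi_j-\alpha_j,\theta^\vee\rangle=-1$. So $\gamma''=\gamma'+\beta$ lies in $W\vpi_j$, and $\xi_{\gamma''}(X_\beta v_{\gamma'})$ is a unit by Lemma \ref{lem:PBW}(3). Note also that $\gamma-\gamma'=w\alpha_j\notin C_w$.

Suppose $\beta>0$, and take $(\gamma_1,\gamma_2)=(\gamma'',\gamma)$. The summand $v_\gamma\otimes v_{\gamma'}$ could contribute only through terms of $\Delta(X_\beta)$ whose second factor has weight $\gamma-\gamma'$. By Lemma \ref{lem:PBW}(4) there are no such terms. The summand $v_{\gamma'}\otimes v_\gamma$ contributes only through the term $X_\beta\otimes1$. Thus $\langle f,X_\beta\rangle_w=\kappa'\,\xi_{\gamma''}(X_\beta v_{\gamma'})$ is a unit.

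Suppose $\beta<0$, and take $(\gamma_1,\gamma_2)=(\gamma,\gamma'')$. Now $v_{\gamma'}\otimes v_\gamma$ would require a first factor of weight $\gamma-\gamma'$, which Lemma \ref{lem:PBW}(4) excludes. The summand $v_\gamma\otimes v_{\gamma'}$ contributes only through $1\otimes X_\beta$. Thus $\langle f,X_\beta\rangle_w=\kappa\,\xi_{\gamma''}(X_\beta v_{\gamma'})$ is a unit.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $M\subset R$ be the subalgebra generated by the minors listed in the theorem, and put $S=M\cap R^+$. The first hypothesis of Theorem C holds by definition.

For the second, let $w\in W$ and $\beta=-w\sigma$ with $\sigma\in\Phi^+$. Suppose that $\langle\vpi_i,\sigma^\vee\rangle=1$ for some $i$. Then $\langle w\vpi_i,\beta^\vee\rangle=-1$. By Lemma \ref{lem:PBW}(3), the flag minor $f=\Delta_{w\vpi_i+\beta,\vpi_i}$ satisfies $\langle f,X_\beta\rangle_w\in\A^\times$. If there is no such $i$, then $G$ is of type $G_2$, $F_4$ or $E_8$ and $\sigma=\theta$, by Lemma \ref{lem:coroot}. Proposition \ref{prop:exceptional} then supplies the required element of $S$.

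By Lemma \ref{lem:R}(2), the list of generators of $M$ is stable under $\omega^*$. So $M$ contains $S$ and $\omega^*(S)$, and Theorem C gives $M=R$.

It remains to show that the flag minors do not suffice in types $G_2$, $F_4$ and $E_8$. If they did, the classical flag minors would generate $R\otimes_\A\C\cong\C[G]$, where $q^{1/2}\mapsto1$ \cite[Section 4]{Lu09}. Let $e_{-\theta}$ be a root vector of the Lie algebra of $G$, viewed as a nonzero tangent vector at the identity. We have $e_{-\theta}v_{-\vpi_i}=0$. The vector $e_{-\theta}v_{\vpi_i}$ has weight $\vpi_i-\theta$, which is not extremal, because by \eqref{eq:theta}
\[
\|\vpi_i-\theta\|^2=\|\vpi_i\|^2-\big(\langle\vpi_i,\theta^\vee\rangle-1\big)\|\theta\|^2<\|\vpi_i\|^2 .
\]
So the tangent vector $e_{-\theta}$ annihilates every flag minor, and hence the algebra that they generate. That algebra is therefore smaller than $\C[G]$.
\end{proof}

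\section{Quantum cluster structure on the integral form}\label{sec:cluster}

The passage from Theorem B to Theorem A follows \cite{Oya,OQY}. We include the short argument.

\begin{lemma}\label{lem:variables}
For all $u,v\in W$ and $i\in[1,r]$, the minor $\Delta_{u\vpi_i,v\vpi_i}$ is a cluster variable of $\bA(\sd^\BZ)$.
\end{lemma}

\begin{proof}
Concatenate reduced words of $u$, $w_0v$, $u^{-1}w_0$ and $v^{-1}$. Write the first and third in negative letters, and the second and fourth in positive letters. The result is a signed word for $(w_0,w_0)$. If $k$ is the total length of the first two pieces, then $u_{\le k}=u$ and $w_0w_{\le k}=v$.

The reflections $s_l$ with $l\ne i$ fix $\vpi_i$. So by \eqref{eq:BZ}, the last occurrence of $\pm i$ among the first $k$ letters carries the variable $\Delta_{u\vpi_i,v\vpi_i}$. If there is no such occurrence, this minor is the variable $\Delta_{\vpi_i,w_0\vpi_i}$. Now apply Theorem \ref{thm:known}(1).
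\end{proof}

\begin{proof}[Proof of Theorem A]
The weight $-\vpi_i$ is $W$-conjugate to a fundamental weight. So all the generators in Theorem B have the form treated in Lemma \ref{lem:variables}. Together with Theorem \ref{thm:known}(2), this gives
\[
R\subset\bA(\sd^\BZ)\subset\bU(\sd^\BZ)=R. \qedhere
\]
\end{proof}

Since no scalar has been inverted, the results survive every specialization. Let $\sd^\BFZ$ be the classical seed of \cite{BFZ} underlying $\sd^\BZ$, and let $\Z[G]=R\otimes_\A\Z$, where $q^{1/2}\mapsto1$.

\begin{corollary}
Let $G$ be of any type.
\begin{enumerate}
\item For every homomorphism from $\A$ to a commutative ring $\Bbbk$, the $\Bbbk$-algebra $R\otimes_\A\Bbbk$ is generated by the images of the minors in Theorem B. This includes all roots of unity and all characteristics.
\item Over $\Z$ we have $\Z[G]=\bA(\sd^\BFZ)=\bU(\sd^\BFZ)$.
\end{enumerate}
\end{corollary}

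\begin{proof}
Part (1) follows from Theorem B by base change. For (2), we have $\Z[G]=\bU(\sd^\BFZ)$ by \cite[Theorem C]{OQY}. Quantum cluster variables specialize to classical ones. So (1) and Lemma \ref{lem:variables} give $\Z[G]\subset\bA(\sd^\BFZ)$.
\end{proof}

\appendix

\section{Optimized frozen variables need not be prime}\label{app}

A frozen vertex $l$ \emph{can be optimized} if, in some seed, all entries in row $l$ of the exchange matrix are nonnegative. By \cite[Proposition 5.8]{QY}, if $\cA=\cU$ and all frozen variables are prime elements of $\bA$, then $\bA=\bU$. Examples with $\cA=\cU$ and $\bA\ne\bU$ are known \cite{BMS}. We observe that a familiar one has the additional property that all its frozen vertices can be optimized. So Theorem A is not a formal consequence of these two properties.

\begin{proposition}
Let $\sd$ be the quantum seed of a triangulation of an annulus with two marked points on each boundary circle, with the boundary arcs frozen. Then $\cA(\sd)=\cU(\sd)$ and every frozen vertex can be optimized, but $\bA(\sd)\neq\bU(\sd)$. Hence some frozen variable is not a prime element of $\bA(\sd)$.
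\end{proposition}

\begin{proof}
We use the following results of Muller \cite{Mu}. The seeds are the triangulations, and the cluster variables are the simple arcs, viewed in the skein algebra. One has $\cA(\sd)=\cU(\sd)$. The skein algebra is graded by the number of endpoints and has a basis of simple multicurves. Finally, in any triangulation, a curve is a Laurent polynomial whose denominator involves only arcs that the curve crosses.

Let $z$ be the core loop of the annulus. It crosses no boundary arc, so $z\in\bU(\sd)$. It has degree $0$ and is not a scalar, whereas every cluster variable has degree $2$. Therefore $z\notin\bA(\sd)$.

Let $b$ be a boundary arc, and let $b'$ be the other arc of the same circle. For each endpoint of $b$ there is an arc $\tau$, based at that point, that cuts off a triangle with sides $b,b',\tau$. In a triangulation containing $\tau$, row $b$ of the exchange matrix has a single nonzero entry, in column $\tau$. The two choices of endpoint give opposite signs, so one of them optimizes $b$.
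\end{proof}

\end{document}
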